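\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\supp}{supp}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title[Large solutions of the mass-subcritical gKdV equation]
{Scattering states and wave operators in the energy space
for the mass-subcritical generalized Korteweg-de Vries equation}
\author{Claude}
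\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the defocusing generalized Korteweg-de Vries
equation $\pt_tu+\pt_x^3u=\pt_x(|u|^{2\alpha}u)$ in the mass-subcritical
range $17/10<\alpha<2$. We prove that every $H^1$ solution has a scattering
state in the weak topology of $H^1$. We also prove that every $H^1$ function
is the scattering state of some solution in the strong topology.
No smallness, spatial decay or bound in a scale critical norm is assumed.
The proof combines an interaction Morawetz estimate, an integration by parts
along the local phase velocity of the solution, and a covering argument
which shows that concentrated mass can resonate with a free wave only on a
small set of rays.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the long time behavior of large solutions
to the defocusing generalized Korteweg-de Vries (gKdV) equation
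\begin{equation}\tag{gKdV}\label{gKdV}
\left\{
\begin{aligned}
&\pt_t u+\pt_x^3 u=\pt_x(|u|^{2\alpha}u), && t,x\in\R,\\
&u(0,x)=u_0(x)\in H^1(\R), && x\in\R,
\end{aligned}
\right.
\end{equation}
where $u$ is real-valued and $\alpha\ge1$. These equations are standard
models for weakly nonlinear waves travelling in one direction, and
$\alpha=1$ gives the modified KdV equation. The mass and the energy,
\[
M[u]=\norm{u}_{L^2}^2,\qquad
E[u]=\frac12\norm{\pt_xu}_{L^2}^2
+\frac1{2\alpha+2}\norm{u}_{L^{2\alpha+2}}^{2\alpha+2},
\]
are conserved, so all solutions are global. Let $A(t)=e^{-t\pt_x^3}$ be the
Airy group. Scattering theory asks whether $A(-t)u(t)$ has a limit as
$t\to\infty$, and whether every function occurs as such a limit. We treat
both questions in the \emph{mass-subcritical} range $\alpha<2$.

The equation is invariant under
$u\mapsto h^{1/\alpha}u(h^3t,hx)$, $h>0$. When $\alpha<2$, the $H^1$ norm of
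the rescaled data tends to zero as $h\to0$. Smallness in $H^1$ is therefore
of no help, and the conservation laws control no scale critical norm.

For small data in weighted Sobolev spaces, scattering was studied in
\cite{St,PV,CW} and was proved for all $\alpha>1$ by Hayashi-Naumkin
\cite{HN1}. See \cite{MS3,Se} for recent results under weaker assumptions.
At $\alpha=1$ a logarithmic phase correction appears \cite{HN2}.
C\^ote \cite{Co} constructed wave operators for large final data which are
sufficiently smooth and localized. Masaki-Segata \cite{MS1} proved small
data scattering for $8/5<\alpha<10/3$ in the scale critical space
$\hat L^\alpha=\{f\mid\hat f\in L^{\alpha'}\}$.

For large initial data, scattering is known when $\alpha=2$, by Dodson
\cite{D} following Killip-Kwon-Shao-Visan \cite{KKSV}, and when $\alpha>2$
is an integer, by Farah-Linares-Pastor-Visciglia \cite{FLPV}. Much less is
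known for $1<\alpha<2$. Tao's monotonicity formula \cite{T} excludes
soliton-like solutions, see also Kwon-Shao \cite{KS}. Masaki-Segata
\cite{MS2} developed the concentration compactness method in
$\hat L^\alpha$ and constructed minimal non-scattering solutions for
$3/2+\sqrt{7/60}<\alpha<2$, under a comparison with the nonlinear
Schr\"odinger equation. In the defocusing case they have to assume that a
non-scattering solution exists. In \cite{MS3} they obtained scattering
criteria in terms of a priori bounds. To our knowledge, the existence of a
scattering state for all large data, in any topology, has not been known
for any $1<\alpha<2$.

For the defocusing mass-subcritical Schr\"odinger equation, large data in
weighted spaces are handled by the pseudoconformal law
\cite{TY,BGTV,SW}. No such law is available for \eqref{gKdV}, and we use
only the local conservation of mass and energy. As in the method of testing
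by wave packets \cite{IT,HG}, we pair $u$ with an approximate free wave
$\psi$, which has size $T^{-1/2}$ for $T\le t\le2T$. The task is to show that
\begin{equation}\label{eq:goal}
\int_T^{2T}\!\!\int_\R|u|^{2\alpha}u\,\pt_x\psi\,dxdt
\end{equation}
is small. Tao's formula, in an interaction form as in \cite{D}, gives some
decay of $u$. However, for $\alpha$ near $2$ it still allows a fixed amount
of mass to stay concentrated with amplitude about $T^{-1/6}$. Taking
absolute values in \eqref{eq:goal} then gives $T^{(2-\alpha)/3}$, which
grows for every $\alpha<2$. This leads to two difficulties.

The first is to find oscillation in \eqref{eq:goal}. The solution is large,
its frequency is unknown, and the nonlinearity contains infinitely many
harmonics. Let $c(t,x)$ be the ratio of the averaged energy density to the
averaged mass density. The Morawetz estimate says that $\pt_x^2u+cu$ is
small, and hence $\pt_tu\approx c\,\pt_xu$. Every function of $u$ is
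transported in the same way, while
$\pt_t\psi\approx-\frac{x}{3t}\pt_x\psi$. Thus a single integration by parts
treats all harmonics at once, wherever $c$ differs from $-x/3t$.

The second difficulty is the resonant region $c\approx-x/3t$, where there is
no oscillation. We show that the dangerous part of this region lies on few
rays $x/t=\text{const}$. To do so, we cut the mass into portions and follow
their centers. A resonant portion moves almost along a ray. It can change
rays only by changing its energy, and the Morawetz estimate bounds the total
variation of that energy. We then remove these rays from $\psi$. The test
function now depends on the solution, but it changes little in $L^2$.

\subsection{Main Results}

We state the results for $t\to\infty$. Those for $t\to-\infty$ follow from
the symmetry $u(t,x)\mapsto u(-t,-x)$.

\begin{theorem}[Existence of scattering states]\label{thm:weak}
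Let $17/10<\alpha<2$ and set $\eta=(10\alpha-17)/100$. For every
$u_0\in H^1$ there exists a unique $u_+\in H^1$ such that the solution $u$
to \eqref{gKdV} satisfies
\[
A(-t)u(t)\rightharpoonup u_+\quad\text{weakly in }H^1
\]
as $t\to\infty$. Moreover, if $\norm{u_0}_{H^1}\le B$ and
$\hat\phi\in C_c^\infty(\R\setminus\{0\})$, then
\begin{equation}\label{eq:rate}
\Bigl|\int_\R\bigl(A(-t)u(t)-u_+\bigr)\phi\,dx\Bigr|\le Ct^{-\eta/2},
\qquad t\ge1,
\end{equation}
where $C$ depends only on $\alpha$, $B$ and $\phi$.
\end{theorem}

The range of $\alpha$ contains the range treated in \cite{MS2}. The
uniformity of \eqref{eq:rate} allows us to solve the final state problem in
the whole energy space, with strong convergence.

\begin{theorem}[Existence of wave operators]\label{thm:wave}
Let $17/10<\alpha<2$. For every real-valued $u_+\in H^1$ there exists a
solution $u$ to \eqref{gKdV} such that
\[
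\lim_{t\to\infty}\norm{u(t)-A(t)u_+}_{H^1}=0.
\]
\end{theorem}

\begin{corollary}\label{cor:map}
Let $17/10<\alpha<2$. The map $u_0\mapsto u_+$ of Theorem \ref{thm:weak}
takes $H^1$ onto $H^1$ and is weakly sequentially continuous. Furthermore,
\[
\lim_{t\to\infty}\norm{u(t)-A(t)u_+}_{L^2}^2=M[u_0]-M[u_+].
\]
In particular, $u$ scatters strongly in $L^2$ if and only if
$M[u_+]=M[u_0]$.
\end{corollary}

\begin{remark}
These results fall short of asymptotic completeness in the strong sense.
We do not prove that $M[u_+]=M[u_0]$ for all data, nor that the solution in
Theorem \ref{thm:wave} is unique. Whether every defocusing solution scatters
in $\hat L^\alpha$ also remains open. Finally, we expect both theorems to
hold for all $\alpha>1$. The number $17/10$ comes from the estimate
\eqref{eq:res} below.
\end{remark}

Our arguments have two further consequences, which hold for all
$\alpha\ge1$.

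\begin{theorem}[Decay in the mean]\label{thm:decay}
Let $\alpha\ge1$ and $\norm{u_0}_{H^1}\le B$. For every bounded interval $I$
with $|I|\ge1$,
\[
\int_I\norm{u(t)}_{L^\infty}^8\,dt\le C(\alpha,B)|I|^{1/3}.
\]
\end{theorem}

\begin{theorem}[Asymptotic velocity]\label{thm:vel}
Let $\alpha\ge1$ and $u_0\in H^1$. There exists a positive measure $\nu_+$
on $(-\infty,0]$, of total mass $M[u_0]$, such that
\[
\lim_{t\to\infty}\int_\R\phi\Bigl(\frac xt\Bigr)u(t,x)^2\,dx
=\int\phi\,d\nu_+
\]
for every bounded continuous function $\phi$ on $\R$.
\end{theorem}

Section \ref{sec:setup} fixes the notation and collects basic facts.
Section \ref{sec:mor} contains the Morawetz estimate and the proof of
Theorem \ref{thm:decay}. In Section \ref{sec:proof} we deduce the main
theorems from two tools, a bound on the exceptional rays (Theorem
\ref{thm:rays}) and a non-resonant estimate (Theorem \ref{thm:nonres}).
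These are established in Sections \ref{sec:rays} and \ref{sec:nonres}.
Theorem \ref{thm:vel} is shown in Section \ref{sec:vel}.

\section{Notations and basic facts}\label{sec:setup}

We write
\[
p=2\alpha+1\ge3,\qquad F(u)=|u|^{p-1}u,\qquad G(u)=\frac{|u|^{p+1}}{p+1},
\]
and abbreviate $F(u)$, $F'(u)$, $G(u)$ to $F$, $F'$, $G$. All solutions
satisfy $\norm{u_0}_{H^1}\le B$. Implicit constants may depend on $\alpha$,
on $B$ and on a fixed test function. They do not depend on $u$ in any other
way, nor on the parameters $R$ and $T$ below. The Fourier transform is
$\hat\phi(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\phi(x)\,dx$. For $t>0$ we put
\[
\gamma=\gamma(t,x)=-\frac x{3t}.
\]

\subsection{Well-posedness}

We use the following standard result.

\begin{proposition}\label{prop:wp}
For every $u_0\in H^1$, \eqref{gKdV} has a solution $u\in C(\R;H^1)$ which
conserves $M$ and $E$ and satisfies
\begin{equation}\label{eq:wp}
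\norm{u}_{L^\infty(\R;H^1)}+\sup_{|I|=1}\norm{u_x}_{L^4(I;L^\infty)}
\lesssim1.
\end{equation}
For each $t$, the map $u_0\mapsto u(t)$ is continuous on $H^1$. If
$u_0\in H^2$, then $u\in C(\R;H^2)$.
\end{proposition}

This is the $H^1$ theory of Kenig-Ponce-Vega \cite{KPV1,KPV2}. Their
argument does not require $p$ to be an integer. On an interval of length at
most one, one contracts in the norm
\[
\norm{u}_X=\norm{u}_{L^\infty_tH^1_x}+\norm{u_x}_{L^4_tL^\infty_x}
+\norm{u_{xx}}_{L^\infty_xL^2_t}+\norm{u}_{L^2_xL^\infty_t}.
\]
The nonlinear estimate $\norm{\pt_xF}_{L^2_tH^1_x}\lesssim\norm{u}_X^p$
follows from H\"older's inequality. Its versions for differences and for one
more derivative use only that $F\in C^3$.

\begin{lemma}\label{lem:weakcont}
The solution is unique in the class \eqref{eq:wp}. If
$u_n(0)\rightharpoonup u(0)$ weakly in $H^1$, then
$u_n(t)\rightharpoonup u(t)$ weakly in $H^1$ for every $t$.
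\end{lemma}

\begin{proof}
Let $u$ and $v$ be distributional solutions satisfying \eqref{eq:wp}. Then
$F(u)-F(v)=V(u-v)$ with $V$ bounded and $|V_x|\lesssim|u_x|+|v_x|$. Hence
\[
\frac d{dt}\norm{u-v}_{L^2}^2=\int V_x(u-v)^2\,dx,
\]
and Gronwall's inequality gives uniqueness. Next, $u_n$ is bounded in the
class \eqref{eq:wp}, and $\pt_tu_n$ is bounded in $L^\infty(\R;H^{-2})$. By
the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence
which converges locally uniformly on $\R^2$, and weakly in $H^1$ for each
$t$. The limit is a solution in the class \eqref{eq:wp} with data $u(0)$.
So it equals $u$.
\end{proof}

\subsection{Approximate free waves}

For $b\in C_c^\infty((-\infty,0))$ and $t\ge1$, set
\[
\psi_b(t,x)=t^{-1/2}e^{iS(t,x)}\,b\Bigl(\frac xt\Bigr),\qquad
S=-2t\gamma^{3/2}.
\]
Note that $\norm{\psi_b(t)}_{L^2}=\norm{b}_{L^2}$.

\begin{lemma}\label{lem:free}
(i) If $b$ is supported in a fixed compact subset of $(-\infty,0)$, then
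\begin{gather*}
\norm{(\pt_t+\pt_x^3)\psi_b}_{L^2}\lesssim
t^{-2}\norm{b}_{H^2}+t^{-3}\norm{b}_{H^3},\\
|\psi_b|+|\pt_x\psi_b|\lesssim
t^{-1/2}\norm{b}_{L^\infty}+t^{-3/2}\norm{b'}_{L^\infty},\qquad
|\pt_t\psi_b-\gamma\pt_x\psi_b|\lesssim t^{-3/2}\norm{b}_{C^1}.
\end{gather*}

\noindent
(ii) Let $\hat\phi\in C_c^\infty((0,\infty))$ and define $b$ by
$b(-3\xi^2)=e^{i\pi/4}(6\xi)^{-1/2}\hat\phi(\xi)$, $\xi>0$. Then
$\norm{A(t)\phi-\psi_b(t)}_{L^2}\lesssim t^{-1}$.
\end{lemma}

\begin{proof}
Put $\xi=\gamma^{1/2}$ and $f=t^{-1/2}b(x/t)$. Then $S_x=\xi$, $S_t=\xi^3$
and $f_t-3\xi^2f_x-3\xi\xi_xf=0$. Therefore
\begin{align*}
(\pt_t+\pt_x^3)\psi_b&=e^{iS}(3i\xi f_{xx}+3i\xi_xf_x+i\xi_{xx}f+f_{xxx}),\\
\pt_t\psi_b-\gamma\pt_x\psi_b&=e^{iS}(f_t-\gamma f_x),
\end{align*}
and (i) follows. Part (ii) is the stationary phase formula. The error is
$O(t^{-3/2})$ for $x/t$ in a compact set containing a neighborhood of
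$\supp b$, and is $O((t+|x|)^{-2})$ elsewhere.
\end{proof}

\subsection{Local conservation laws}

Following \cite{T}, we introduce the densities and currents
\begin{align*}
\rho&=u^2, & j&=3u_x^2+2pG=3\eps+(2p-6)G,\\
\eps&=u_x^2+2G, & k&=3u_{xx}^2+4F'u_x^2+F^2.
\end{align*}
For a solution in $C(\R;H^2)$, these belong to $C(\R;L^1)$ and satisfy
\begin{equation}\label{eq:cons}
\rho_t+\rho_{xxx}=j_x,\qquad\eps_t+\eps_{xxx}=k_x
\end{equation}
in the sense of distributions. This is a direct computation, justified by
mollifying the equation. We need the following pointwise form of Tao's
positivity.

\begin{lemma}\label{lem:square}
Let $\beta=\frac{p+3}{3(p+1)}$. For $s\in\R$ put $w_s=u_{xx}+su$ and
\[
N_s=3(w_s-\beta F)^2+(4-6\beta)F'u_x^2+(1-3\beta^2)F^2.
\]
Then $N_s\gtrsim w_s^2+F^2$, and
\begin{align}
k-sj&=3s(\eps-s\rho)+N_s-3s\rho_{xx}+6\beta G_{xx},\label{eq:square}\\
\eps-s\rho&=-uw_s+2G+\tfrac12\rho_{xx}.\label{eq:linear}
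\end{align}
\end{lemma}

\begin{proof}
The lower bound holds because $0<\beta\le1/2$ and $F'\ge0$. We have
$uu_{xx}=\frac12\rho_{xx}-u_x^2$, which gives \eqref{eq:linear}. Using also
$Fu_{xx}=G_{xx}-F'u_x^2$ and $6\beta uF=(2p+6)G$, we find
\begin{multline*}
3(w_s-\beta F)^2=3u_{xx}^2-s\bigl(6u_x^2+(2p+6)G\bigr)+3s^2\rho\\
+6\beta F'u_x^2+3\beta^2F^2+3s\rho_{xx}-6\beta G_{xx}.
\end{multline*}
Since $6u_x^2+(2p+6)G=j+3\eps$, this is \eqref{eq:square}.
\end{proof}

\section{Interaction Morawetz estimate}\label{sec:mor}

In this section $u\in C(\R;H^2)$ is a nonzero solution and $R\ge1$.

\subsection{Averaged densities}

Let $\chi_R(x)=(\pi R\cosh(x/R))^{-1}$, which has integral one, and write
$\bar f=\chi_R*f$. A bar never denotes complex conjugation. We have
\begin{equation}\label{eq:moll}
|\pt_x^n\bar f|\lesssim_nR^{-n}\,\overline{|f|},
\end{equation}
and, for $f\ge0$,
\begin{equation}\label{eq:harnack}
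\bar f(x)\le e^{|x-x'|/R}\bar f(x'),\qquad
\int_{x-R}^{x+R}f\lesssim R\bar f(x).
\end{equation}
Both $\bar\rho$ and $\bar\eps$ are strictly positive. By \eqref{eq:cons},
\[
\bar\rho_t=J_x,\qquad\bar\eps_t=K_x,\qquad\text{where}\quad
J=\bar j-\bar\rho_{xx},\quad K=\bar k-\bar\eps_{xx}.
\]
Define
\[
c=\frac{\bar\eps}{\bar\rho},\qquad
\Theta=\overline{N_s}\,\big|_{s=c}+R^{-2}(\bar\rho+\bar\eps),\qquad
\delta=\Bigl(\frac\Theta{\bar\rho}\Bigr)^{1/2}\ge\frac1R.
\]
In $\Theta$, the average is taken with $s$ fixed, and $s=c(t,x)$ is inserted
afterwards. One may think of $c$ as the square of the local frequency of
$u$, and of $\delta$ as the distance of $u$ from a plane wave. We also use
the mass coordinate
\[
\mu(t,x)=\int_{-\infty}^x\bar\rho(t,x')\,dx',\qquad
\mu_x=\bar\rho,\quad\mu_t=J.
\]

\begin{lemma}\label{lem:c}
(i) $K-cJ=\Theta+O(R^{-2}(\bar\rho+\bar\eps))$. In particular,
$|K-cJ|\lesssim\Theta$.

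\noindent
(ii) If $|x-x'|\le R$, then the values of each of $\bar\rho$, $c$ and
$\delta$ at $x$ and at $x'$ are comparable, and
$|c(x)-c(x')|\lesssim\delta(x')$.

\noindent
(iii) $|c_x|\lesssim R^{-1}\min(c,\delta)$ and
$|c_t|\lesssim R^{-1}(c\delta+\delta^2)$.
\end{lemma}

\begin{proof}
Averaging \eqref{eq:square} gives, for fixed $s$,
\begin{equation}\label{eq:KJ}
K-sJ=3s(\bar\eps-s\bar\rho)+\overline{N_s}
+\pt_x^2\bigl(6\beta\bar G-\bar\eps-2s\bar\rho\bigr).
\end{equation}
At $s=c$ the first term on the right vanishes and the last is
$O(R^{-2}\bar\eps)$ by \eqref{eq:moll}. This proves (i).

Since $|-uw_s+2G|\lesssim|u|N_s^{1/2}$, it follows from \eqref{eq:linear},
\eqref{eq:moll} and the Cauchy-Schwarz inequality that
\begin{equation}\label{eq:defect}
|\pt_x^n(\bar\eps-s\bar\rho)|\lesssim
R^{-n}\bigl((\bar\rho\,\overline{N_s})^{1/2}+R^{-2}\bar\rho\bigr),
\qquad n=0,1.
\end{equation}
The comparability of $\bar\rho$ and of $c$ in (ii) is immediate from
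\eqref{eq:harnack}. Apply \eqref{eq:defect} at the point $x$ with $n=0$ and
$s=c(x')$. Together with \eqref{eq:harnack}, this yields
$|c(x)-c(x')|\lesssim\delta(x')$. As $N_s\lesssim N_{s'}+|s-s'|^2\rho$, we
then obtain $\Theta(x)\lesssim\Theta(x')$, and (ii) follows by symmetry.

We have $\bar\rho c_x=\bar\eps_x-c\bar\rho_x$. Thus $|c_x|\lesssim c/R$ by
\eqref{eq:moll}, and $|c_x|\lesssim\delta/R$ by \eqref{eq:defect} with
$n=1$. Finally, $\bar\rho c_t=K_x-cJ_x$. Differentiating \eqref{eq:KJ} in
$x$ and then setting $s=c$, we get
$\bar\rho c_t=3c\bar\rho c_x+O(R^{-1}\Theta)$. This proves (iii).
\end{proof}

\begin{proposition}[Interaction Morawetz estimate]\label{prop:mor}
If $|I|\le R^3$, then
\[
\int_I\int_\R\bar\rho\,\Theta\,dxdt\lesssim1.
\]
\end{proposition}

\begin{proof}
The quantity $\int\mu\bar\eps\,dx$ lies between $0$ and $2M[u]E[u]$, and
\[
\frac d{dt}\int\mu\bar\eps\,dx=\int(J\bar\eps-\bar\rho K)\,dx
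=-\int\bar\rho\,(K-cJ)\,dx.
\]
Now use Lemma \ref{lem:c} (i). Since
$\norm{\bar\rho}_{L^\infty}\lesssim R^{-1}$, the error term contributes at
most $|I|R^{-2}\sup_t\int\bar\rho(\bar\rho+\bar\eps)\,dx\lesssim|I|R^{-3}$.
\end{proof}

\subsection{Estimates on cells}

We call the intervals $Q=[nR,(n+1)R]$, $n\in\Z$, \emph{cells}. For a cell
$Q$ with center $x_Q$, define the following functions of $t$:
\[
m_Q=\int_Q\bar\rho\,dx,\quad a_Q=\sup_Q|u|,\quad
c_Q=c(t,x_Q),\quad\delta_Q=\delta(t,x_Q),\quad d_Q=m_Q\delta_Q.
\]
We often use that $m_Q\lesssim1$ and $a_Q\lesssim1$.

\begin{lemma}\label{lem:cell}
For every cell $Q$,
\begin{gather}
\int_Qu^2\lesssim m_Q,\qquad\int_Qu_x^2\lesssim c_Qm_Q,\qquad
\int_Q\bigl((u_{xx}+cu)^2+F^2\bigr)\lesssim m_Q\delta_Q^2,
\label{eq:L2cell}\\
a_Q^2\lesssim(1+c_Q)^{1/2}m_Q,\qquad
a_Q^2\lesssim(1+c_Q^{-1/2})d_Q,\qquad
a_Q^4\lesssim m_Qd_Q.\label{eq:amp}
\end{gather}
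If $|I|\le R^3$ and $0\le\theta\le1$, then
\begin{equation}\label{eq:sum}
\int_I\sum_Qm_Q^{1-\theta}d_Q^{2\theta}\,dt\lesssim R^{3-2\theta}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:harnack}, $m_Q\sim R\bar\rho(x_Q)$, and \eqref{eq:L2cell} holds
with the constant $c_Q$ in place of the function $c$. Since
$|c-c_Q|\lesssim\delta_Q$ on $Q$, it holds as stated.

A function on $Q$ is bounded by its mean plus the $L^1$ norm of its
derivative. We apply this to $u^2$, and to $u_x^2+c_Qu^2$, whose derivative
is $2u_x(u_{xx}+c_Qu)$. The results are
\[
a_Q^2\lesssim m_Q\bigl(R^{-1}+c_Q^{1/2}\bigr),\qquad
c_Qa_Q^2\lesssim m_Q\bigl(c_QR^{-1}+c_Q^{1/2}\delta_Q\bigr).
\]
As $\delta_Q\ge R^{-1}$, these give the first two bounds in \eqref{eq:amp}.
The third follows from
$\min(c_Q^{1/2},c_Q^{-1/2}\delta_Q)\le\delta_Q^{1/2}$.

The case $\theta=0$ of \eqref{eq:sum} is the conservation of mass. By Lemma
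\ref{lem:c} (ii), $d_Q^2\sim R\int_Q\bar\rho\,\Theta\,dx$, so the case
$\theta=1$ is Proposition \ref{prop:mor}. H\"older's inequality gives the
other cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By Proposition \ref{prop:wp} we may assume $0\ne u_0\in H^2$. The last bound
in \eqref{eq:amp} gives $\norm{u}_{L^\infty}^8\lesssim\sum_Qd_Q^2$. Apply
\eqref{eq:sum} with $\theta=1$ and $R=|I|^{1/3}$.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

In Sections \ref{sec:proof}--\ref{sec:nonres} we assume $17/10<\alpha<2$.
Thus $22/5<p<5$ and $0<\eta<1/30$.

\subsection{Two tools}

Let $u\in C(\R;H^2)$ be a nonzero solution and let $T\ge1$. We work on the
time interval $[T,2T]$ and use the notation of Section \ref{sec:mor} with
\[
R=T^{1/3},\qquad\lambda=T^{-1/6+\eta},\qquad m_0=T^{-1/6+2\eta},\qquad
\sigma=c-\gamma.
\]

\begin{definition}
A cell $Q$ is \emph{resonant} at time $t$ if $|\sigma(t,x)|\le2\lambda$ for
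some $x\in Q$. It is \emph{exceptional} at time $t$ if, in addition,
$m_Q\ge m_0$ and $\delta_Q\le\lambda$. We set
\[
\mathcal E=\{x/t\mid T\le t\le2T,\ x\text{ lies in a cell which is
exceptional at time }t\}.
\]
\end{definition}

The first tool says that $\mathcal E$ is small, even after it is thickened
to the width of a wave packet.

\begin{theorem}[Exceptional rays]\label{thm:rays}
The $3T^{-1/2}$-neighborhood $\mathcal E^*$ of $\mathcal E$ satisfies
$|\mathcal E^*|\lesssim T^{-\eta}$.
\end{theorem}

The second tool controls \eqref{eq:goal} away from resonance. Fix a smooth
function $\vartheta:\R\to[0,1]$ which equals one on $[-1,1]$ and is
supported in $[-2,2]$.

\begin{theorem}[Non-resonant estimate]\label{thm:nonres}
Fix $0<\gamma_-<\gamma_+$. Let $\psi$ be a smooth function on
$[T,2T]\times\R$, supported where $\gamma_-\le\gamma\le\gamma_+$, such that
\begin{equation}\label{eq:psi}
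|\psi|+|\psi_x|\lesssim T^{-1/2},\qquad
|\psi_t-\gamma\psi_x|\lesssim T^{-1}.
\end{equation}
Then, for $T\le t_1\le t_2\le2T$,
\[
\Bigl|\int_{t_1}^{t_2}\!\!\int_\R
\Bigl(1-\vartheta\Bigl(\frac\sigma\lambda\Bigr)\Bigr)F\psi_x\,dxdt\Bigr|
\lesssim T^{-\eta}.
\]
\end{theorem}

The proofs are given in Sections \ref{sec:rays} and \ref{sec:nonres}.

\subsection{Proof of Theorem \ref{thm:weak}}

Let $\hat\phi\in C_c^\infty(\R\setminus\{0\})$ and put
\[
L(t)=\int\bigl(A(-t)u(t)\bigr)\phi\,dx=\int u(t)\,A(t)\phi\,dx.
\]
The main point is the estimate
\begin{equation}\label{eq:dyadic}
|L(t_2)-L(t_1)|\lesssim T^{-\eta/2},\qquad1\le T\le t_1\le t_2\le2T.
\end{equation}
By Proposition \ref{prop:wp}, it suffices to prove it for
$0\ne u_0\in H^2$. Since $u$ is real, we may assume that
$\supp\hat\phi\subset(0,\infty)$. Since $L$ is bounded, we may assume that
$T$ exceeds a constant depending on $\alpha$ and $\phi$.

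\subsection*{Step 1}
We remove the exceptional rays from the test function. Let $b$ be as in
Lemma \ref{lem:free} (ii), and choose $0<\gamma_-<\gamma_+$ with
$\supp b\subset[-3\gamma_+,-3\gamma_-]$. Mollify the indicator function of
the $2T^{-1/2}$-neighborhood of $\mathcal E$ at scale $T^{-1/2}$. This gives
a smooth function $\zeta$ which equals one near $\mathcal E$, vanishes
outside $\mathcal E^*$, and satisfies $|\zeta^{(n)}|\lesssim_nT^{n/2}$. Set
\[
b_T=(1-\zeta)b,\qquad\psi=\psi_{b_T}.
\]
By Theorem \ref{thm:rays},
\[
\norm{b-b_T}_{L^2}\lesssim T^{-\eta/2},\qquad
\norm{b_T}_{H^n}\lesssim T^{(n-\eta)/2}\quad(n=2,3).
\]
Also $|b_T|\lesssim1$ and $|b_T'|\lesssim T^{1/2}$. Lemma \ref{lem:free} now
shows that $\psi$ satisfies \eqref{eq:psi} and
\[
\sup_{T\le t\le2T}\norm{A(t)\phi-\psi(t)}_{L^2}
+\int_T^{2T}\norm{(\pt_t+\pt_x^3)\psi}_{L^2}\,dt\lesssim T^{-\eta/2}.
\]
Moreover, $\psi$ and $\psi_x$ vanish on every exceptional cell.

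\subsection*{Step 2}
By the equation,
\[
\frac d{dt}\int u\psi\,dx=\int u\,(\pt_t+\pt_x^3)\psi\,dx-\int F\psi_x\,dx.
\]
Hence Step 1, the conservation of mass and Theorem \ref{thm:nonres} give
\begin{equation}\label{eq:reduce}
|L(t_2)-L(t_1)|\lesssim T^{-\eta/2}
+\int_T^{2T}\!\!\int_\R\vartheta\Bigl(\frac\sigma\lambda\Bigr)
|u|^p|\psi_x|\,dxdt.
\end{equation}

\subsection*{Step 3}
We estimate the resonant term. Suppose that the integrand in
\eqref{eq:reduce} does not vanish identically on a cell $Q$ at time $t$.
Then $Q$ is resonant but not exceptional. At some point of $Q$ we have
$c\ge\gamma_--2\lambda\ge\gamma_-/2$, so $c_Q\gtrsim1$. Thus
$a_Q^2\lesssim d_Q$ by \eqref{eq:amp}. The contribution of $Q$ at time $t$
is $O(T^{-1/2}m_Qa_Q^{p-2})$, and there are two cases.

If $\delta_Q>\lambda$, then $m_Q\le\lambda^{-1}d_Q$. As $p\ge4$, we get
\[
m_Qa_Q^{p-2}\lesssim m_Qa_Q^2\lesssim\lambda^{-1}d_Q^2.
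\]
Otherwise $m_Q<m_0$. With $q=(p-2)/4\in(3/5,3/4)$, we get
\[
m_Qa_Q^{p-2}\lesssim m_Qd_Q^{2q}\le m_0^q\,m_Q^{1-q}d_Q^{2q}.
\]
By \eqref{eq:sum}, the last term in \eqref{eq:reduce} is therefore at most a
constant times
\begin{equation}\label{eq:res}
T^{-1/2}\bigl(\lambda^{-1}T^{1/3}+m_0^qT^{1-2q/3}\bigr)
=T^{-\eta}+T^{\frac12-\frac{5q}6+2q\eta}.
\end{equation}
Since $\frac{5q}6-\frac12=\frac{10\alpha-17}{24}=\frac{25}6\eta$ and
$2q<\frac32$, this is $O(T^{-\eta})$. We have proved \eqref{eq:dyadic}.

\subsection*{Step 4}
Summing \eqref{eq:dyadic} over dyadic intervals, we obtain
\begin{equation}\label{eq:cauchy}
\Bigl|\int\bigl(A(-t_2)u(t_2)-A(-t_1)u(t_1)\bigr)\phi\,dx\Bigr|
\lesssim t_1^{-\eta/2},\qquad1\le t_1\le t_2.
\end{equation}
The family $A(-t)u(t)$ is bounded in $H^1$, and the test functions $\phi$
are dense in $H^{-1}$. Hence $A(-t)u(t)$ has a weak limit $u_+$ in $H^1$.
Letting $t_2\to\infty$ in \eqref{eq:cauchy} gives \eqref{eq:rate}. \qed

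\subsection{Proof of Theorem \ref{thm:wave}}

We use the compactness scheme of Nakanishi \cite{N}, with \eqref{eq:cauchy}
as the uniform estimate. Let $u_n$ be the solution with $u_n(n)=A(n)u_+$.
By the dispersive estimate and density,
$\norm{A(n)u_+}_{L^{p+1}}\to0$. Hence
\[
M[u_n]=\norm{u_+}_{L^2}^2,\qquad 2E[u_n]\to\norm{\pt_xu_+}_{L^2}^2.
\]
So $u_n(0)$ is bounded in $H^1$, and a subsequence converges weakly to some
$u_0$. Let $u$ be the solution with data $u_0$. By weak lower semicontinuity
and the conservation laws,
\begin{equation}\label{eq:upper}
\norm{u(t)}_{L^2}^2+\norm{\pt_xu(t)}_{L^2}^2\le M[u_0]+2E[u_0]
\le\norm{u_+}_{L^2}^2+\norm{\pt_xu_+}_{L^2}^2
\end{equation}
for all $t$. Apply \eqref{eq:cauchy} to $u_n$ with $t_1=t$ and $t_2=n$. This
gives
\[
\Bigl|\int\bigl(A(-t)u_n(t)-u_+\bigr)\phi\,dx\Bigr|\le Ct^{-\eta/2},
\qquad1\le t\le n,
\]
with $C$ independent of $n$. By Lemma \ref{lem:weakcont}, the same bound
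holds for $u$ and all $t\ge1$. Thus $A(-t)u(t)\rightharpoonup u_+$ in $H^1$.
In view of \eqref{eq:upper}, the convergence is strong. \qed

\begin{proof}[Proof of Corollary \ref{cor:map}]
Surjectivity follows from Theorem \ref{thm:wave}. Suppose that
$u_n(0)\rightharpoonup u(0)$ in $H^1$, and let $u_{n,+}$ and $u_+$ be the
scattering states. The sequence $u_{n,+}$ is bounded in $H^1$. By
\eqref{eq:rate} and Lemma \ref{lem:weakcont},
\[
\limsup_{n\to\infty}\Bigl|\int(u_{n,+}-u_+)\phi\,dx\Bigr|
\lesssim t^{-\eta/2}
\]
for every $t\ge1$. Hence $u_{n,+}\rightharpoonup u_+$. The limit formula
follows by expanding $\norm{A(-t)u(t)-u_+}_{L^2}^2$.
\end{proof}

\section{Exceptional rays}\label{sec:rays}

In this section we prove Theorem \ref{thm:rays}. We may assume
$M[u]\ge m_0$, since otherwise $\mathcal E$ is empty.

\subsection{Motion of portions of mass}

Let $m_1=m_0/2$. Fix $g\in C_c^\infty((0,1))$ with $g\ge0$ and $\int g=1$.
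For each integer $i\ge0$ with $(i+1)m_1\le M[u]$, put
$g_i(\mu)=g(\mu/m_1-i)$. There are $O(m_0^{-1})$ such indices, and the $g_i$
have disjoint supports. At each time,
$m_1^{-1}g_i(\mu)\bar\rho\,dx$ is a compactly supported probability measure.
We denote the means of $x$ and of $c$ with respect to it by
\[
X_i(t)=\frac1{m_1}\int x\,g_i(\mu)\bar\rho\,dx,\qquad
c_i(t)=\frac1{m_1}\int g_i(\mu)\bar\eps\,dx.
\]

\begin{lemma}\label{lem:motion}
We have $\dot X_i=-3c_i+r_i$, where
\[
\sum_i\int_T^{2T}|r_i|\,dt\lesssim m_0^{-1}T^{7/9}.
\]
Furthermore,
\[
\sum_i\int_T^{2T}|\dot c_i|\,dt\lesssim m_0^{-2}.
\]
\end{lemma}

\begin{proof}
Since $\pt_t(g_i(\mu)\bar\rho)=\pt_x(g_i(\mu)J)$, we have
$\dot X_i=-m_1^{-1}\int g_i(\mu)J\,dx$. Recall that
$J=3\bar\eps+(2p-6)\bar G-\bar\rho_{xx}$. Hence
\[
\sum_i|r_i|\lesssim m_0^{-1}\Bigl(\int G\,dx+R^{-2}\Bigr).
\]
As $p-1\ge8/3$, the last bound in \eqref{eq:amp} gives
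\[
\int G\,dx\lesssim\sum_Qm_Qa_Q^{8/3}\lesssim\sum_Qm_Q^{2/3}d_Q^{2/3}.
\]
The first estimate now follows from \eqref{eq:sum} with $\theta=1/3$. For
the second, we compute
\[
\dot c_i=\frac1{m_1}\int\bigl(g_i'(\mu)J\bar\eps+g_i(\mu)K_x\bigr)dx
=-\frac1{m_1}\int g_i'(\mu)\,\bar\rho\,(K-cJ)\,dx.
\]
Since $\sum_i|g_i'|\lesssim m_0^{-1}$, it remains to apply Lemma \ref{lem:c}
(i) and Proposition \ref{prop:mor}.
\end{proof}

Define
\[
Y_i=\frac{X_i}t,\qquad
Z_i=t\bigl(c_i-\gamma(t,X_i)\bigr)=tc_i+\frac{X_i}3.
\]
Thus $Y_i$ is the ray on which the $i$-th portion lies, and $Z_i$ measures
its distance from resonance. By Lemma \ref{lem:motion},
\begin{equation}\label{eq:YZ}
\dot Y_i=\frac{r_i}t-\frac{3Z_i}{t^2},\qquad
\dot Z_i=t\dot c_i+\frac{r_i}3,
\end{equation}
and so
\begin{equation}\label{eq:TV}
\sum_i\int_T^{2T}|\dot Z_i|\,dt\lesssim Tm_0^{-2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:rays}}

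Let $Q$ be exceptional at time $t$. Then $\mu(t,Q)$ is an interval of length
at least $2m_1$, so it contains $[im_1,(i+1)m_1]$ for some $i$. For this
$i$, the measure $g_i(\mu)\bar\rho\,dx$ is supported in $Q$. Therefore
$X_i(t)\in Q$, and $c_i(t)$ is an average of $c$ over $Q$. By Lemma
\ref{lem:c} (ii), $c$ varies on $Q$ by $O(\delta_Q)=O(\lambda)$. Also,
$\gamma$ varies on $Q$ by at most $R/T\le\lambda$, and $|c-\gamma|\le2\lambda$
at some point of $Q$. We conclude that
\begin{equation}\label{eq:catch}
|Z_i(t)|\le C_1\lambda T,\qquad
\Bigl|\frac xt-Y_i(t)\Bigr|\le\frac RT\le T^{-1/2}\quad\text{for }x\in Q,
\end{equation}
where $C_1$ is independent of $T$, $t$ and $Q$.

Let $\mathcal I_i$ be the family of those connected components of
\[
\{t\in[T,2T]\mid|Z_i(t)|<2C_1\lambda T\}
\]
which contain a time at which $|Z_i|\le C_1\lambda T$. Between two such
times in different components, $|Z_i|$ reaches $2C_1\lambda T$. Hence
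\eqref{eq:TV} gives
\[
\sum_i\#\mathcal I_i\le
\sum_i\Bigl(1+\frac1{C_1\lambda T}\int_T^{2T}|\dot Z_i|\,dt\Bigr)
\lesssim m_0^{-2}\lambda^{-1}.
\]
For $I\in\mathcal I_i$, the image $Y_i(I)$ is an interval. By \eqref{eq:YZ}
and Lemma \ref{lem:motion}, the total length of these intervals is at most
\[
\sum_i\sum_{I\in\mathcal I_i}\int_I|\dot Y_i|\,dt
\lesssim\lambda m_0^{-1}+m_0^{-1}T^{-2/9}.
\]
By \eqref{eq:catch}, their $4T^{-1/2}$-neighborhoods cover $\mathcal E^*$.
Consequently
\begin{align*}
|\mathcal E^*|&\lesssim\lambda m_0^{-1}+m_0^{-1}T^{-2/9}
+T^{-1/2}m_0^{-2}\lambda^{-1}\\
&=T^{-\eta}+T^{-1/18-2\eta}+T^{-5\eta},
\end{align*}
which proves the theorem. \qed

\section{Non-resonant interaction}\label{sec:nonres}

In this section we prove Theorem \ref{thm:nonres}. Set
\[
\kappa=\frac{1-\vartheta(\sigma/\lambda)}\sigma,\qquad w=u_{xx}+cu,\qquad
\Lambda=\frac1{\lambda+|\sigma|}.
\]

\subsection*{Step 1 -- Integration by parts}
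The equation can be written as $u_t=(cu)_x-(w-F)_x$. Since $uF'=pF$, we have
$F'(cu)_x=cF_x+pc_xF$. Using these two facts and integrating by parts, we
obtain
\[
\frac d{dt}\int\kappa F\psi\,dx
=-\int\kappa\sigma F\psi_x\,dx+\int(E_1+E_2)\,dx,
\]
where
\begin{align*}
E_1&=\kappa F(\psi_t-\gamma\psi_x)
+\bigl(\kappa_t-c\kappa_x+(p-1)\kappa c_x\bigr)F\psi,\\
E_2&=(w-F)\,\pt_x(\kappa F'\psi).
\end{align*}
The computation is legitimate because
$u\in C(\R;H^2)\cap C^1(\R;H^{-1})$. Now
$\kappa\sigma=1-\vartheta(\sigma/\lambda)$, and
$\int|\kappa F\psi|\,dx\lesssim\lambda^{-1}T^{-1/2}\le T^{-1/3}$. It therefore
suffices to show that
\begin{equation}\label{eq:E}
\int_T^{2T}\!\!\int_\R(|E_1|+|E_2|)\,dxdt\lesssim T^{-\eta}.
\end{equation}

\subsection*{Step 2 -- Pointwise bounds}
On $\supp\psi$ we have $\gamma_-\le\gamma\le\gamma_+$, and therefore
\begin{equation}\label{eq:Lambda}
(1+c)\Lambda\lesssim\lambda^{-1}\quad\text{always},\qquad
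(1+c)\Lambda\lesssim1\quad\text{if }c\le\gamma_-/2.
\end{equation}
Also $|\gamma_t|+|\gamma_x|\lesssim R^{-3}$ there. Since
$\delta\ge R^{-1}$, Lemma \ref{lem:c} (iii) gives
\[
|\sigma_x|\lesssim R^{-1}\min(1+c,\delta),\qquad
|\sigma_t|\lesssim R^{-1}\bigl((1+c)\delta+\delta^2\bigr).
\]
As a function of $\sigma$, $\kappa$ is $O(\Lambda)$ and its derivative is
$O(\Lambda^2)$. Using \eqref{eq:Lambda} and $\lambda R\ge1$, we get
\[
|\kappa|+|\kappa_x|\lesssim\Lambda,\qquad
|\kappa_t|+c|\kappa_x|+|\kappa c_x|
\lesssim\Lambda\delta+R^{-1}\Lambda^2\delta^2.
\]
We combine this with \eqref{eq:psi} and $T^{-1/2}\le\delta$. The result is
that, on $\supp\psi$,
\begin{align*}
|E_1|&\lesssim T^{-1/2}
\bigl(\Lambda\delta+R^{-1}\Lambda^2\delta^2\bigr)|u|^p,\\
|E_2|&\lesssim T^{-1/2}\Lambda\,|u|^{p-2}(|u|+|u_x|)(|w|+|F|).
\end{align*}

\subsection*{Step 3 -- Summation over cells}
Put $\Lambda_Q=1$ if $c_Q\le\gamma_-/6$, and $\Lambda_Q=\lambda^{-1}$
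otherwise. By \eqref{eq:harnack}, $e^{-1}c_Q\le c\le ec_Q$ on $Q$. So
\eqref{eq:Lambda} gives
$\Lambda\lesssim\Lambda_Q(1+c_Q)^{-1}$ on $Q\cap\supp\psi(t)$. By Lemma
\ref{lem:c} (ii), \eqref{eq:L2cell} and the Cauchy-Schwarz inequality,
\[
\int_Q(|E_1|+|E_2|)\,dx\lesssim T^{-1/2}\Bigl(\Lambda_Qa_Q^{p-2}d_Q
+\frac{a_Q^{p-2}m_Q\delta_Q^2}{\lambda^2R\,(1+c_Q)^2}\Bigr).
\]
We estimate the right-hand side by the three bounds in \eqref{eq:amp}.

The first bound gives $a_Q^{p-2}\lesssim a_Q^2\lesssim(1+c_Q)^{1/2}m_Q$.
Hence the second term in the parentheses is $O(\lambda^{-2}R^{-1}d_Q^2)$.
If $c_Q>\gamma_-/6$, the second bound gives
\[
\Lambda_Qa_Q^{p-2}d_Q\lesssim\lambda^{-1}a_Q^2d_Q\lesssim\lambda^{-1}d_Q^2.
\]
If $c_Q\le\gamma_-/6$, we use the third bound and $p-2\ge12/5$:
\[
\Lambda_Qa_Q^{p-2}d_Q\lesssim(m_Qd_Q)^{3/5}d_Q\lesssim m_Q^{1/5}d_Q^{8/5}.
\]
Finally, we apply \eqref{eq:sum} with $\theta=1$ and with $\theta=4/5$. The
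left-hand side of \eqref{eq:E} is at most a constant times
\[
T^{-1/2}\bigl(\lambda^{-2}+\lambda^{-1}T^{1/3}+T^{7/15}\bigr)
=T^{-1/6-2\eta}+T^{-\eta}+T^{-1/30}.
\]
Since $\eta<1/30$, this proves \eqref{eq:E} and Theorem \ref{thm:nonres}.
\qed

\section{Asymptotic velocity}\label{sec:vel}

We prove Theorem \ref{thm:vel}, so now $\alpha\ge1$. The functional below is
modeled on the propagation observable of Graf \cite{G} in many-body
scattering. Write $y=x/t$. For a real function $\phi$ with
$\phi''\in C_c^\infty(\R)$, set
\[
\mathcal G_\phi(t)=\int\Bigl(\bigl(\phi(y)-y\phi'(y)\bigr)\rho
-3\phi'(y)\,\eps\Bigr)dx.
\]
Both weights are bounded, so $\mathcal G_\phi$ is bounded for $t\ge1$. For a
solution in $C(\R;H^2)$, \eqref{eq:cons} and $y=-3\gamma$ give
\begin{align*}
\frac d{dt}\mathcal G_\phi
&=\frac3t\int\phi''(y)\bigl(k-\gamma j-3\gamma(\eps-\gamma\rho)\bigr)dx
+O(t^{-3})\\
&=\frac3t\int\phi''(y)N_\gamma\,dx+O(t^{-3}).
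\end{align*}
In the second line we used \eqref{eq:square} pointwise with $s=\gamma(t,x)$,
and integrated the terms $\rho_{xx}$ and $G_{xx}$ by parts. If $\phi''\ge0$,
it follows that
\[
\mathcal G_\phi(t_2)\ge\mathcal G_\phi(t_1)-Ct_1^{-2},\qquad1\le t_1\le t_2.
\]
This inequality extends to $H^1$ solutions by approximation. Hence
$\mathcal G_\phi(t)$ converges as $t\to\infty$. Every real
$\phi\in C_c^\infty(\R)$ is a difference of two such convex functions, so
$\mathcal G_\phi(t)$ converges for these $\phi$ as well.

The first identity in \eqref{eq:cons} also extends to $H^1$ solutions. For
$\phi\in C_c^\infty(\R)$ it gives
\[
\frac d{dt}\Bigl(t\int\phi(y)\rho\,dx\Bigr)
=\mathcal G_\phi(t)-(2p-6)\int\phi'(y)G\,dx+O(t^{-2}).
\]
We have $\int G\,dx\lesssim\norm{u}_{L^\infty}^2$, whose mean over $[1,t]$
tends to zero by Theorem \ref{thm:decay}. Integrating in time and dividing
by $t$, we see that $\int\phi(x/t)\rho\,dx$ converges as $t\to\infty$. The
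limits define a positive measure $\nu_+$.

It remains to show that no mass is lost or travels to the right. Let
$\omega$ be smooth and nondecreasing, with $\omega=0$ on $(-\infty,1/2]$ and
$\omega=1$ on $[1,\infty)$. Since $j\ge0$, \eqref{eq:cons} gives, for
$\ell\ge1$,
\[
\frac d{dt}\int\omega\Bigl(\frac x\ell\Bigr)\rho\,dx\le C\ell^{-3},\qquad
\frac d{dt}\int\omega\Bigl(-\frac x\ell\Bigr)\rho\,dx\le C\ell^{-1}.
\]
Integrate over $[0,t]$ and then choose $\ell=vt$, with $v>0$ fixed. We find
\[
\lim_{t\to\infty}\int_{x\ge vt}\rho\,dx=0,\qquad
\limsup_{t\to\infty}\int_{x\le-vt}\rho\,dx\le\frac Cv.
\]
Thus $\nu_+$ is supported in $(-\infty,0]$ and has total mass $M[u_0]$, and
the convergence extends to all bounded continuous $\phi$. \qed

\end{document}
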